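\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\gon}{\operatorname{gon}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Genus and gonality of singular plane curves]{On the maximal genus of $k$-gonal plane curves and $k$-gonal loci in their Severi varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integral plane curve of degree $d$ with a point of multiplicity $\nu$ has gonality at most $d-\nu$. We study the curves whose gonality is smaller than the degree of every projection from a point. For all $d$, all $\nu\ge 2$ and all $2\le k<d-\nu$, we find the maximal geometric genus of a plane curve of degree $d$ and gonality $k$ with arbitrary singularities of multiplicity at most $\nu$. We also determine, for all $k\le d-3$, which Severi varieties of nodal plane curves of degree $d$ contain a curve whose normalization has a $g^1_k$. As a consequence we obtain a sharp extension to arbitrary singularities of the theorems of M.~Noether and of Coppens and Kato on the gonality of plane curves.
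\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $C\subset\PP^2$ be an integral complex curve of degree $d$. By the \emph{genus} $g$ and the \emph{gonality} $\gon(C)$ of $C$ we mean those of its normalization $\widetilde C$, and we put $\delta=\binom{d-1}{2}-g$. If $C$ is smooth and $d\geq 2$, then $\gon(C)=d-1$ by a theorem going back to M.~Noether. If $C$ is singular and $\nu$ is the largest multiplicity of one of its points, projection from that point gives $\gon(C)\le d-\nu$, and the inequality may be strict. This paper answers the following question: how many singularities, as measured by $\delta$, does it take for the gonality to drop to a given value $k<d-\nu$?

For curves with nodes and ordinary cusps, Coppens and Kato \cite{CK} proved that the gonality is $d-2$ as long as $\delta$ stays below roughly $d^2/4-d$, and gave examples showing that a bound of this size is needed. The general nodal curve of given degree and genus was treated by Coppens \cite{Co}. For arbitrary singularities, Ohkouchi and Sakai \cite{OS} found two sufficient conditions for the equality $\gon(C)=d-\nu$. For fixed $\nu$ and large $d$, the first one allows $\delta$ up to about $(\nu-1)d^2/\nu^2$, whereas the second one involves the multiplicities of all singular points, including the infinitely near ones. Sakai \cite{Sa} gave corresponding lower bounds for the gonality. Such results are used in the computation of gonal maps \cite[\S 4.4]{SSW} and in the study of points of low degree over number fields \cite{CCC}. As far as we know, the exact answer as a function of $k$ has not been found before, even for nodal curves.

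The answer is expressed by the three numbers
\begin{align*}
\pi_1(d,k)&=(k-1)(d-k-1),\\
\pi_2(d,k)&=1+\frac{(k-1)d}{2}-\frac{k^2}{4},\\
\pi_3(d,k)&=1+\frac{(k-1)d}{2}-\frac{k(k+4)}{8},
\end{align*}
which we shorten to $\pi_1,\pi_2,\pi_3$ when $d$ and $k$ are understood. Here is the first of our two main results.

\begin{thm}\label{thm:main}
Let $d,k,\nu$ be integers with $\nu\ge 2$ and $2\le k<d-\nu$. The maximal genus of an integral plane curve of degree $d$ and gonality $k$, all of whose points have multiplicity at most $\nu$, is:
\begin{itemize}
\item[(i)] $\pi_1(d,k)$, if $d\ge 2k$;
\item[(ii)] $\lfloor\pi_2(d,k)\rfloor$, if $d<2k$ and $4\nu<2d-k$;
\item[(iii)] $\lfloor\pi_3(d,k)\rfloor$, if $d<2k$ and $4\nu\ge 2d-k$.
\end{itemize}
In cases {\rm (i)} and {\rm (ii)} the maximum is attained by a nodal curve.
\end{thm}

It follows that a singular curve with largest multiplicity $\nu\le d/3$ has gonality $d-\nu$ whenever
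\[
\delta<\frac{d^2-4d+9}{4},
\]
and this bound is sharp (Corollary \ref{cor:noether}). So the threshold known for nodes and cusps is valid for all singularities of multiplicity at most $d/3$, and does not decrease with $\nu$ as in the first criterion of \cite{OS}. Without any restriction on $\nu$ the threshold is about $2d^2/9$. Note also that the maximal genus is not monotone in $k$: for nodal curves it falls from about $d^2/4$ to about $3d^2/16$ when $k$ passes $d/2$. This creates gaps in the set of possible gonalities (Remark \ref{rem:gaps}).

The second result concerns the \emph{Severi variety} $V_{d,g}$ of integral nodal plane curves of degree $d$ and genus $g$, and the locus $V^k_{d,g}\subseteq V_{d,g}$ of curves of gonality at most $k$. Only the range $k\le d-3$ is of interest, because projection from a node has degree $d-2$. For $g\ge 2k-2$, the expected dimension of $V^k_{d,g}$ is $(3d+g-1)-(g-2k+2)=3d+2k-3$. It does not depend on $g$, so it gives no hint as to when the locus is empty.

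\begin{thm}\label{thm:nodal}
Let $d,k,g$ be integers with $2\le k\le d-3$ and $g\ge 0$.
\begin{itemize}
\item[(i)] There is a curve in $V_{d,g}$ whose normalization has a base point free $g^1_k$ if and only if $g\le\max\{\pi_1,\pi_2\}$.
\item[(ii)] The locus $V^k_{d,g}$ is nonempty if and only if either $d\ge 2k$ and $g\le\pi_1$, or $d<2k$ and $g\le\max\{(d-2)^2/4,\pi_2\}$.
\item[(iii)] If $d\ge 2k$, there is a curve of gonality exactly $k$ in $V_{d,g}$ if and only if $2k-3\le g\le\pi_1$.
\end{itemize}
\end{thm}

The upper bounds are proved by adapting Halphen's classical approach to the genus of space curves. A pencil on $\widetilde C$ lifts $C$ to a curve $Y\subset\PP^1\times\PP^2$. In \S\ref{sec:surf} we find a surface of small bidegree $(a,s)$ through $Y$, and bound the genus in terms of $a$ and $s$. Surfaces with $a=1$ are the pencils of plane curves used in \cite{CK}. It is essential to allow $a\geq 2$, since the extremal curves in cases (i) and (ii) of Theorem \ref{thm:main} lie on surfaces of bidegrees $(2,1)$ and $(2,2)$. In \S\ref{sec:bounds} we show that only very few bidegrees are compatible with $g>\pi_2$. These two surfaces are the double planes branched along a conic and along a quartic, and in \S\ref{sec:exist} we use them to construct nodal plane curves of all admissible genera. The gonality of the extremal curves is computed in \S\ref{sec:gon}. The two theorems are proved in \S\ref{sec:proofs}, and \S\ref{sec:cons} contains the consequences mentioned above and an open question.

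We work over $\CC$, and use the same symbol for a divisor and for its class.

\section{Pencils, gonality and nodal curves}\label{sec:prel}

\subsection{Pencils cut out by plane curves}
Let $C$ be an integral plane curve of degree $d$. We say that a morphism $f\colon\widetilde C\to\PP^1$ is \emph{cut out by curves of degree $s$} if it is induced by the quotient of two coprime forms of degree $s$.

\begin{lemma}\label{lem:cut}
Assume that all points of $C$ have multiplicity at most $\nu$. If $f$ has degree $k$ and is cut out by curves of degree $s$, then $k\ge sd-s^2\nu$.
\end{lemma}

\begin{proof}
Blow up the base points of the pencil of curves, including the infinitely near ones. Let $\mu_i\geq 1$ be the multiplicities of its general member at these points, and $m_i\le\nu$ those of $C$. Then $\sum\mu_i^2=s^2$ and $k=sd-\sum\mu_im_i\ge sd-\nu\sum\mu_i^2$.
\end{proof}

\subsection{Specialization and smoothing}
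We will use two well-known facts about families of curves.

\begin{lemma}\label{lem:spec}
Let $\Gamma_0$ be a reduced curve on a smooth projective surface. If $\Gamma_0$ is a flat limit of integral curves of gonality at most $e$, then every irreducible component of $\Gamma_0$ has gonality at most $e$.
\end{lemma}

\begin{proof}
There is nothing to prove for rational components. The normalization of any other component occurs in the stable limit of the normalizations of the nearby curves. This limit is stably equivalent to the source of an admissible cover of degree at most $e$ of a curve of genus $0$ (see \cite[\S 3.G]{HM}). Such a cover is finite, so it maps each component onto a copy of $\PP^1$ with degree at most $e$.
\end{proof}

The nodes of a reduced nodal curve on a smooth rational surface $X$ can be smoothed independently, provided that $K_X$ has negative degree on each component. This is Severi's theorem as extended by Tannenbaum \cite{Ta}, and it has the following consequence.

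\begin{lemma}\label{lem:smooth}
Let $\Gamma_0$ be a connected, reduced, nodal curve on a del Pezzo surface, and let $g_0$ be the sum of the geometric genera of its components. If $g_0\le g\le p_a(\Gamma_0)$, then $\Gamma_0$ is a limit of integral nodal curves of geometric genus $g$ in $|\Gamma_0|$.
\end{lemma}

\begin{proof}
Smooth the nodes in a spanning tree of the dual graph, together with $g-g_0$ further nodes, and keep the remaining ones.
\end{proof}

\subsection{Comparison of the three bounds}

\begin{lemma}\label{lem:compare}
Let $2\le k\le d-3$.
\begin{itemize}
\item[(i)] If $k\ge 4$, then $\pi_2\le\pi_3$.
\item[(ii)] If $d\ge 2k$, then $\lfloor\pi_2\rfloor\le\pi_1$. If in addition $k\ge4$, then $\pi_3\le\pi_1$.
\item[(iii)] If $d\le 2k$, then $(k-1)(d-1-3k/2)\le\pi_2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\pi_3-\pi_2=k(k-4)/8$, whence (i). For $d\ge 2k$,
\[
\pi_1-\pi_2=(k-1)\Big(\frac d2-k-1\Big)+\frac{k^2}{4}-1\ge\frac{k(k-4)}{4}.
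\]
This gives (ii) for $k\ge3$, as $\pi_1$ is an integer. For $k=2$ we have $d\ge5$, so that $\pi_1-\pi_2=d/2-3>-1$. Finally, the right hand side in (iii) exceeds the left hand side by
\[
(k-1)\Big(\frac{3k}{2}+1-\frac d2\Big)-\frac{k^2}{4}+1\ge\frac{k^2}{4}+\frac k2. \qedhere
\]
\end{proof}

\section{Surfaces through the graph of a pencil}\label{sec:surf}

In this section and the next, $C$ is an integral plane curve of degree $d$ and genus $g$, with arbitrary singularities, and $f\colon\widetilde C\to\PP^1$ is a morphism of degree $k\ge2$. We set
\[
b=g+k-1,
\]
so that $2b$ is the degree of the branch divisor of $f$. Let $Y\subset\PP^1\times\PP^2$ be the image of $\widetilde C$ under the product of $f$ and the normalization map. It is an integral curve birational to $C$. Let $F$ and $H$ be the pullbacks of the hyperplane classes of $\PP^1$ and $\PP^2$. Then $F\cdot Y=k$ and $H\cdot Y=d$. A \emph{surface of bidegree $(a,s)$} is a divisor in $|aF+sH|$.

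\subsection{Existence of a surface of small bidegree}

\begin{lemma}\label{lem:clifford}
Let $n$ be a positive integer and put $N=\binom{n+2}{2}$. Assume that $N\ge k$ and
\begin{equation}\label{eq:hyp}
(2N-k)\,b>nNd.
\end{equation}
Then $Y$ lies on a surface of bidegree $(a,n)$ with $(2N-k)\,a\le nd$.
\end{lemma}

\begin{proof}
Let $j\ge1$ be such that no surface of bidegree $(j-1,n)$ contains $Y$. It is enough to show that $(2N-k)j\le nd$.

The pullback $L$ of $(j-1)F+nH$ to $\widetilde C$ has degree $(j-1)k+nd$, and $h^0(L)\ge jN$. If $L$ is special, Clifford's theorem gives $2jN\le (j-1)k+nd+2$. Hence $(2N-k)j\le nd-k+2\le nd$.

If $L$ is nonspecial, then $jN\le h^0(L)=jk+nd-b$. By \eqref{eq:hyp},
\[
(N-k)j\le nd-b<\frac{(N-k)\,nd}{2N-k}.
\]
This forces $N>k$ and $(2N-k)j<nd$.
\end{proof}

\begin{lemma}\label{lem:minimal}
If $Y$ lies on a surface of bidegree $(a_0,n)$, then it lies on an integral surface $T$ of bidegree $(a,s)$, with $a\le a_0$ and $1\le s\le n$, which is smooth at the general point of $Y$. If $n<d$, then $a\ge1$.
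\end{lemma}

\begin{proof}
Among the nonzero forms vanishing on $Y$ whose bidegree $(a,s)$ satisfies $a\le a_0$ and $s\le n$, choose one with $a+s$ minimal. It is irreducible because $Y$ is integral. By minimality, none of its nonzero partial derivatives vanishes on $Y$. As $f$ is not constant, we have $s\ge1$. If $a=0$, the form vanishes on $C$, so that $s\ge d$.
\end{proof}

\subsection{The genus of a curve on a given surface}

\begin{prop}\label{prop:hodge}
Let $T$ be an integral surface of bidegree $(a,s)$, with $s\ge 1$, which contains $Y$ and is smooth at the general point of $Y$. Then
\begin{equation}\label{eq:hodge}
2b\le\Big(\frac{2k}{s}+s-3\Big)d+ak\Big(1-\frac{k}{s^2}\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $T'$ be the normalization of $T$ and $\mu\colon S\to T'$ its minimal resolution. We keep the names $F$ and $H$ for the pullbacks to $S$, so that
\[
F^2=0,\qquad F\cdot H=s,\qquad H^2=a.
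\]
By adjunction, $K_S=(a-2)F+(s-3)H-\Delta$ for a divisor $\Delta$ supported over the singular locus of $T$. Its pushforward $\mu_*\Delta$ is the conductor divisor, which is effective. Since the resolution is minimal, $-\Delta\cdot E=K_S\cdot E\ge0$ for every $\mu$-exceptional curve $E$. By the negativity lemma \cite[Lemma 3.39]{KM}, these two properties imply that $\Delta$ is effective.

The strict transform $Y'\subset S$ of $Y$ is birational to $Y$ and is not a component of $\Delta$. Therefore
\[
2g-2\le (Y')^2+K_S\cdot Y'\le (Y')^2+(a-2)k+(s-3)d.
\]
The plane spanned by $F$ and $H$ has signature $(1,1)$, so its orthogonal complement is negative definite by the Hodge index theorem. The orthogonal projection of $Y'$ to this plane is $\frac ks H+\big(\frac ds-\frac{ak}{s^2}\big)F$. It follows that
\[
(Y')^2\le\frac{2kd}{s}-\frac{ak^2}{s^2}.
\]
As $2b=2g-2+2k$, the two inequalities give \eqref{eq:hodge}.
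\end{proof}

\begin{lemma}\label{lem:quadric}
Assume that $k<d$ and that $Y$ lies on an integral surface $T$ of bidegree $(2,1)$. Then either $d\ge 2k$, or $\widetilde C$ has a morphism of degree $d-k$ to $\PP^1$.
\end{lemma}

\begin{proof}
Write the equation of $T$ as $t_0^2\ell_0+t_0t_1\ell_1+t_1^2\ell_2=0$, with linear forms $\ell_i$ on $\PP^2$. Since $T$ is integral, the $\ell_i$ span a space of dimension $2$ or $3$.

In the first case the equation becomes $q_0(t)x_0+q_1(t)x_1=0$ in suitable coordinates, with coprime quadratic forms $q_0,q_1$. Then the function $x_0/x_1$ has degree $2k$ on $\widetilde C$, so $2k\le d$.

In the second case we use the $\ell_i$ to identify $\PP^2$ with the space of effective divisors of degree $2$ on $\PP^1$. Then $T$ is the variety of pairs $(t,t+t')$, so $T\simeq\PP^1\times\PP^1$, with rulings $F$ and $H-F$. The second ruling has degree $d-k$ on $Y$.
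\end{proof}

\section{Pencils of low degree on plane curves of high genus}\label{sec:bounds}

The following theorem is the source of all our upper bounds.

\begin{thm}\label{thm:structure}
Assume that $2\le k\le d-3$ and $g>\pi_2(d,k)$. Then one of the following holds:
\begin{itemize}
\item[(a)] $Y$ lies on an integral surface of bidegree $(a,1)$ with $a\ge1$, and
\[
g\le(k-1)\Big(d-1-\frac{ak}{2}\Big);
\]
\item[(b)] $f$ is cut out by conics, $k\ge5$ and $g\le\pi_3(d,k)$;
\item[(c)] $f$ is cut out by cubics and $6d<8k+9$.
\end{itemize}
\end{thm}

\begin{proof}
The assumption $g>\pi_2$ says that $2b>M$, where
\begin{equation}\label{eq:M}
M=(k-1)d-\frac{k(k-4)}{2}=\Big(\frac k2+1\Big)d+\frac{(k-4)(d-k)}{2}.
\end{equation}
Let $n$ be the smallest positive integer with $N=\binom{n+2}{2}\ge k$. Then
\[
\frac{n(n+1)}{2}<k\le N\qquad\text{and}\qquad n<d.
\]

\medskip
\noindent\emph{Step 1: inequality \eqref{eq:hyp} holds if $k\ge3$.}
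If $k=3$, then $n=1$ and $N=3$, and \eqref{eq:hyp} reads $b>d$. This is true, since $M=2d+3/2$. If $k=7$, then $n=3$, $N=10$, $d\ge10$ and $b\ge 3d-5$. Hence $13b\ge 39d-65>30d$, as required.

In the other cases \eqref{eq:M} gives $b>(k+2)d/4$. So it suffices to check that
\begin{equation}\label{eq:check}
(k+2)(2N-k)=(N+1)^2-(N-k-1)^2\ge 4nN.
\end{equation}
Here $n\geq 2$ and $|N-k-1|\le n-1$. For $n=2$, and for $n=3$ with $k\ne7$, we have $|N-k-1|\le1$ and $(N+1)^2-1=4nN$. For $n\ge4$ we have
\[
(N+1)^2-4nN=\frac{(n-2)(n-3)}{2}\,N+1\ge(n-1)^2.
\]
This proves \eqref{eq:check}.

\medskip
\noindent\emph{Step 2: choice of a surface.}
For $k\ge3$, Lemmas \ref{lem:clifford} and \ref{lem:minimal} provide an integral surface $T\supset Y$ of bidegree $(a,s)$, smooth at the general point of $Y$, with
\begin{equation}\label{eq:as}
1\le s\le n,\qquad 1\le a\le\frac{nd}{2N-k}.
\end{equation}
For $k=2$, any three rational functions on $C$ are linearly dependent over $\CC(f)$. Thus $Y$ lies on a surface of some bidegree $(a_0,1)$, and Lemma \ref{lem:minimal} gives a surface $T$ with $s=1$ and $a\ge1$. In either case \eqref{eq:hodge} holds. If $a=1$, the equation of $T$ shows that $f$ is cut out by curves of degree $s$.

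\medskip
\noindent\emph{Step 3: the case $s\le2$.}
For $s=1$, inequality \eqref{eq:hodge} is the bound in (a). If $s=2$, then $n\ge2$, so $k\ge4$, and \eqref{eq:hodge} reads
\[
2b\le(k-1)d-\frac{ak(k-4)}{4}.
\]
As $2b>M$, we must have $a=1$ and $k\ge5$. The inequality then says that $g\le\pi_3$, and we are in case (b).

\medskip
\noindent\emph{Step 4: the case $s\ge3$ and $k\ge s^2$.}
The last term in \eqref{eq:hodge} is now at most zero. If $s\ge4$, we get the contradiction
\[
\frac{2b}{d}\le\frac{2k}{s}+s-3=\frac k2+1-\frac{(s-4)(k-2s)}{2s}\le\frac Md.
\]
So $s=3$, $k\ge9$ and $2b\le 2kd/3-ak(k-9)/9$. If $a\ge2$, then $d\ge k+3$ gives
\[
M-2b\ge\frac{(k-3)d}{3}-\frac{5k^2}{18}\ge\frac{k^2-54}{18}>0,
\]
which is impossible. Hence $a=1$. If $6d\ge8k+9$, we similarly get
\[
M-2b\ge\frac{(k-3)d}{3}-\frac{7k^2}{18}+k\ge\frac{k^2+3k-27}{18}>0.
\]
Therefore $6d<8k+9$, and we are in case (c).

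\medskip
\noindent\emph{Step 5: the case $s\ge3$ and $k<s^2$ does not occur.}
Suppose first that $n=3$. Then $s=3$ and $k\in\{7,8\}$. If $k=8$, then $a\le d/4$ by \eqref{eq:as}, and
\[
7d-15\le 2b\le\frac{16d}{3}+\frac{8a}{9}\le\frac{50d}{9}.
\]
This gives $d\le10$, against $d\ge k+3$. If $k=7$, then $a\le3d/13$ and $6d-10\le2b\le14d/3+14a/9$, so that
\[
\frac{6d-45}{7}\le a\le\frac{3d}{13}.
\]
As $d\ge10$, this implies $d=10$ and $2<a<3$, which is absurd.

Suppose now that $n\ge4$, so that $k\ge11$. From \eqref{eq:M} and $d\ge k+3$ we get
\[
\frac Md-\Big(\frac k2+1\Big)\ge\frac{3(k-4)}{2(k+3)}\ge\frac34.
\]
On the other hand, \eqref{eq:hodge} and \eqref{eq:as} give $2b/d-(k/2+1)\le\lambda$, where
\[
\lambda=\frac{2k}{s}+s-4-\frac k2+\frac{nk}{2N-k}\Big(1-\frac{k}{s^2}\Big).
\]
We reach a contradiction by showing that $\lambda\le3/4$.

If $n=4$, then $s=4$ and $11\le k\le15$. Hence
\[
\lambda=\frac{k(16-k)}{4(30-k)}=\frac34-\frac{(k-9)(k-10)}{4(30-k)}<\frac34.
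\]
If $n=5$, then $s=5$ and $16\le k\le21$. Since $k(25-k)<6(42-k)$ for all $k$, we have
\[
\lambda=1-\frac{k}{10}+\frac{k(25-k)}{5(42-k)}<1-\frac{8}{5}+\frac65=\frac35.
\]
Finally, let $n\ge6$. We have $k/(2N-k)\le1$, and the function $x\mapsto 2k/x+x+n(1-k/x^2)$ is increasing for $0<x\le n$. Its value at $x=n$ gives
\[
\lambda\le 2n+\frac kn-4-\frac k2=\frac{(n-2)(4n-k)}{2n}.
\]
For $n=6$ we have $k\ge22$, and this is at most $2/3$. For $n\ge7$ we have $k>n(n+1)/2\ge4n$, and it is negative.
\end{proof}

\begin{cor}\label{cor:structure}
Assume that all points of $C$ have multiplicity at most $\nu$, where $\nu\ge2$, that $2\le k<d-\nu$ and that $g>\pi_2$. Then one of the following holds:
\begin{itemize}
\item[(a)] $Y$ lies on an integral surface of bidegree $(a,1)$ with $a\ge2$, and $g\le(k-1)(d-1-ak/2)\le\pi_1$;
\item[(b)] $k\ge5$, $4\nu\ge2d-k$ and $g\le\pi_3$.
\end{itemize}
\end{cor}

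\begin{proof}
We apply Lemma \ref{lem:cut} in each case of Theorem \ref{thm:structure}. In case (a), the value $a=1$ would give $k\ge d-\nu$. In case (b) we get $k\ge2d-4\nu$. In case (c) we would get $k\ge3d-9\nu\ge3d-9(d-k-1)$, that is $6d\ge8k+9$, a contradiction.
\end{proof}

\section{Nodal curves coming from double planes}\label{sec:exist}

\subsection{Projecting a general nodal curve}

\begin{lemma}\label{lem:project}
Let $X$ be a del Pezzo surface and $\varpi\colon X\to\PP^2$ a finite double cover. Let $V$ be an irreducible component of the variety of integral nodal curves of geometric genus $g$ in a complete linear system $|\Gamma|$ with $-K_X\cdot\Gamma\ge5$. Then $\varpi$ maps the general curve in $V$ birationally onto a nodal plane curve.
\end{lemma}

\begin{proof}
The normalization of a curve in $V$ is an immersion $\varphi\colon\widetilde\Gamma\to X$, whose normal bundle $N_\varphi$ has degree $2g-2-K_X\cdot\Gamma\ge2g+3$. Hence $V$ is smooth with tangent space $H^0(N_\varphi)$, and the restriction map
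\begin{equation}\label{eq:jets}
H^0(N_\varphi)\longrightarrow H^0(N_\varphi|_Z)
\end{equation}
is surjective for every effective divisor $Z$ of degree at most $4$ on $\widetilde\Gamma$.

Let $V_r\to V$ be the family of ordered $r$-tuples of distinct points on the normalized curves. It is smooth of relative dimension $r$. Let $P$ be the threefold of tangent directions of $X$. Recording the tangent directions at the marked points, or only their positions, gives morphisms
\[
V_1\to P,\qquad V_2\to P\times P,\qquad V_3\to X\times X\times X.
\]
Modulo the directions obtained by moving the points along a fixed curve, their differentials are the maps \eqref{eq:jets} for $Z=2p_1$, $Z=2p_1+2p_2$ and $Z=p_1+p_2+p_3$. So the three morphisms are smooth. In particular, the preimage in $V_r$ of a subvariety of codimension greater than $r$ does not dominate $V$. We apply this to three subvarieties.

First, the kernels of $d\varpi$ along the ramification curve form a curve $P_0\subset P$, of codimension $2$. Thus $\varpi\circ\varphi$ is an immersion for general $\varphi$.

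Next, consider the pairs of directions in $P\setminus P_0$ that have the same image under $d\varpi$. Those away from the ramification curve form a threefold. The others consist of two directions at one point of the ramification curve, and also form a threefold. The codimension in $P\times P$ is $3$, so two distinct points of $\widetilde\Gamma$ never have the same image and the same tangent line in $\PP^2$. In particular $\varpi\circ\varphi$ is birational onto its image.

Finally, the triples of points of $X$ with the same image in $\PP^2$ have codimension $4$. So at most two branches of the image pass through any point.
\end{proof}

\subsection{The double plane branched along a conic}\label{ssec:Q}
Let $Q=\PP^1\times\PP^1$, with rulings $F$ and $F'$. The quotient by the exchange of the factors is a double cover $Q\to\PP^2$, and the pullback of a line is $H=F+F'$. For $2\le k\le d-3$, the class
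\begin{equation}\label{eq:classQ}
\Gamma=(d-k)F+kF'
\end{equation}
satisfies $F\cdot\Gamma=k$, $H\cdot\Gamma=d$, $-K_Q\cdot\Gamma=2d$ and $p_a(\Gamma)=\pi_1$.

\begin{prop}\label{prop:Q}
Let $2\le k\le d-3$ and $0\le g\le\pi_1$. Then there is a curve in $V_{d,g}$ whose normalization has a base point free $g^1_k$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:smooth} to a union of distinct rulings in the class \eqref{eq:classQ}, and then Lemma \ref{lem:project}. The pencil is induced by $|F|$.
\end{proof}

\subsection{Two conic bundles}\label{ssec:X}
Let $X_2$ be the blow-up of a plane at seven general points $p_1,\dots,p_7$. The anticanonical class $H=-K_{X_2}$ defines a double cover $X_2\to\PP^2$ branched along a quartic. Its covering involution $\iota$ acts on classes by $\iota(D)=(D\cdot H)H-D$. Let $F$ be the class of the lines through $p_1$, and $F'=\iota(F)=2H-F$. Both $|F|$ and $|F'|$ are base point free pencils of rational curves, and $F\cdot F'=4$.

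Let $X_1$ be the blow-up of $\PP^2$ at four general points, with exceptional curves $E_1,\dots,E_4$. On $X_1$ we let $H$ be the pullback of a line and $F=2H-\sum E_i$, so that $K_{X_1}=-H-F$.

On $X_a$, for $a=1,2$, we have $H^2=a$, $F\cdot H=2$ and $F^2=0$. For a class $D$, let $D^\perp$ be its component orthogonal to $F$ and $H$, and put $\eps(D)=-(D^\perp)^2\ge0$. If $u=F\cdot D$ and $h=H\cdot D$, then
\begin{equation}\label{eq:square}
D^2=uh-\frac{au^2}{4}-\eps(D).
\end{equation}

\begin{lemma}\label{lem:X2}
Let $4\le k\le d-3$. On $X_2$ there is a connected, reduced, nodal curve $\Gamma_0$, all of whose components are rational, such that
\[
F\cdot\Gamma_0=k,\qquad H\cdot\Gamma_0=d,\qquad \eps(\Gamma_0)\le\tfrac32,\qquad p_a(\Gamma_0)=\lfloor\pi_2\rfloor.
\]
\end{lemma}

\begin{proof}
Consider the following curves $R$ on $X_2$. A plane curve stands for its strict transform, and is chosen general among those of the stated type. The last column is computed from \eqref{eq:square}.
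\[
\begin{array}{l|c|c|c|c}
R & F\cdot R & H\cdot R & R^2 & \eps(R)\\ \hline
\text{the empty curve} & 0&0&0&0\\
\text{the exceptional curve over }p_2 &0&1&-1&1\\
\text{the exceptional curve over }p_1 &1&1&-1&3/2\\
\text{a line through }p_2 &1&2&0&3/2\\
\text{the conic through }p_2,\dots,p_6 &2&1&-1&1\\
\text{a nodal cubic through }p_1,\dots,p_7 &2&2&2&0\\
\text{the image under $\iota$ of a line through }p_2 &3&2&0&3/2\\
\text{a nodal cubic through }p_2,\dots,p_7 &3&3&3&3/2
\end{array}
\]
Write $k=4q+r$ with $0\le r\le3$, so that $q\ge1$. Choose the curve $R$ with $F\cdot R=r$ and $H\cdot R\equiv d\pmod 2$. Since $d-H\cdot R\ge k$, the integer $m=(d-H\cdot R)/2-q$ is positive.

Let $\Gamma_0$ be the union of $R$, of $q$ general members of $|F'|$ and of $m$ general members of $|F|$. It is reduced and nodal by Bertini's theorem. It is connected because $F\cdot F'>0$ and $F+F'$ is ample. It has the required degrees, and $\eps(\Gamma_0)=\eps(R)$. By adjunction and \eqref{eq:square},
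\[
2p_a(\Gamma_0)-2=kd-\frac{k^2}{2}-\eps(R)-d.
\]
Thus the integer $p_a(\Gamma_0)$ equals $\pi_2-\eps(R)/2$, and $0\le\eps(R)/2<1$.
\end{proof}

\begin{prop}\label{prop:X2}
Let $4\le k\le d-3$ and $0\le g\le\pi_2$. Then there is an integral nodal curve of geometric genus $g$ in $|\Gamma_0|$ that the double cover $X_2\to\PP^2$ maps birationally onto a curve in $V_{d,g}$. Its normalization has a base point free $g^1_k$.
\end{prop}

\begin{proof}
As $-K_{X_2}\cdot\Gamma_0=d\ge7$, this follows from Lemmas \ref{lem:X2}, \ref{lem:smooth} and \ref{lem:project}. The pencil is induced by $|F|$.
\end{proof}

The surface $X_1$ will provide the curves for case (iii) of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:X1}
Let $\nu\ge2$, $4\le k<d-\nu$ and $4\nu\ge2d-k$. On $X_1$ there is a smooth irreducible curve $\Gamma$ of class $dH-\sum m_iE_i$, with $m_i\le\nu$ for all $i$, such that $F\cdot\Gamma=k$, $\eps(\Gamma)\le1$ and $g(\Gamma)=\lfloor\pi_3\rfloor$.
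\end{lemma}

\begin{proof}
Choose integers $m_1,\dots,m_4$ with sum $2d-k$, any two of which differ by at most one. Then $0<m_i\le\nu$, and $m_i+m_j\le d-k/2+1<d$ for $i\ne j$. So $dH-\sum m_iE_i$ has positive degree on the ten lines of $X_1$. It is therefore ample, hence very ample on this del Pezzo surface of degree five. Let $\Gamma$ be a general member. We have $F\cdot\Gamma=k$ and
\[
\eps(\Gamma)=\sum m_i^2-\frac{(2d-k)^2}{4}\in\Big\{0,\frac34,1\Big\}.
\]
Adjunction gives $2g(\Gamma)-2=kd-k^2/4-\eps(\Gamma)-d-k$, that is $g(\Gamma)=\pi_3-\eps(\Gamma)/2$.
\end{proof}

\section{The gonality of the examples}\label{sec:gon}

We now check that the curves needed for Theorem \ref{thm:main} have no pencil of degree smaller than $k$.

\subsection{Curves on the quadric}

\begin{prop}\label{prop:gonQ}
Let $2\le k\le d-3$, $d\ge2k$ and $2k-3\le g\le\pi_1$. Then $V_{d,g}$ contains a curve of gonality $k$.
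\end{prop}

\begin{proof}
We first construct an integral nodal curve $\Gamma_1\in|kF+kF'|$ on $Q$, of geometric genus $2k-3$ and gonality $k$. For $k=2$ any smooth member will do.

For $k\ge3$, let $B$ be a general curve of genus $2k-3$. It has gonality $k$, it has infinitely many $g^1_k$'s, and it is not a multiple cover of a curve of positive genus. Two distinct $g^1_k$'s define a morphism $B\to Q$. If it were not birational onto its image, both pencils would factor through one morphism $B\to\PP^1$. This morphism would have degree at least $k$, and the two pencils would coincide. So the image is a curve of geometric genus $2k-3$ in $|kF+kF'|$. On $\PP^1\times\PP^1$, every integral curve is a limit of integral nodal curves of the same class and geometric genus (see \cite{Ha} and \cite{DS}). By Lemma \ref{lem:spec}, the general curve in such a family has gonality $k$, and we take it as $\Gamma_1$.

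Now add $d-2k$ general members of $|F|$ to $\Gamma_1$. The result is a connected nodal curve in the class \eqref{eq:classQ}. By Lemma \ref{lem:smooth} it lies in the closure of a component $V$ of the variety of integral nodal curves of geometric genus $g$ in that class. The general curve in $V$ has gonality at least $k$ by Lemma \ref{lem:spec}, and $|F|$ induces a $g^1_k$ on it. Lemma \ref{lem:project} finishes the proof.
\end{proof}

\subsection{Curves on the conic bundles}
The gonality of smooth curves on del Pezzo surfaces has been studied in general in \cite{Pa,Kn}. For our curves we give a direct proof, by the vector bundle method of Lazarsfeld and Reider (see \cite{La}).

\begin{prop}\label{prop:gonX}
Let $\Gamma$ be either a smooth irreducible curve in the class $\Gamma_0$ of Lemma \ref{lem:X2}, or the curve of Lemma \ref{lem:X1}. Then $\gon(\Gamma)=k$.
\end{prop}

\begin{proof}
Let $X=X_a$ be the surface containing $\Gamma$. The pencil $|F|$ shows that $\gon(\Gamma)\le k$. Suppose that $\Gamma$ has a base point free pencil of degree $e\le k-1$, with line bundle $A$. The kernel $\EE$ of the evaluation map $\OO_X^{\oplus2}\to A$ is a vector bundle of rank two, with $c_1(\EE)=-\Gamma$, $c_2(\EE)=e$ and $H^0(\EE)=0$. By \eqref{eq:square},
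\[
\Gamma^2\ge k(k+3)-\frac{k^2}{2}-\frac32>4(k-1).
\]
Thus $c_1(\EE)^2>4c_2(\EE)$. Bogomolov's theorem (see \cite{La}) then gives an exact sequence
\[
0\longrightarrow\OO_X(-D)\longrightarrow\EE\longrightarrow\II_Z(D-\Gamma)\longrightarrow0,
\]
where $Z$ is finite and $\Gamma-2D$ has positive intersection with every ample class. Computing $c_2$, we find
\begin{equation}\label{eq:c2}
D\cdot(\Gamma-D)\le e\le k-1.
\end{equation}

The inclusion $\OO_X(-D)\subset\OO_X^{\oplus2}$ is given by two sections of $\OO_X(D)$, which have finitely many common zeros outside $\Gamma$. They do not both vanish on $\Gamma$, since $D$ has smaller degree than $\Gamma$ with respect to an ample class. Hence $D$ is nef, and $D\ne0$ because $H^0(\EE)=0$. Put $u=F\cdot D$ and $h=H\cdot D$. As $F$ is nef, we have $0\le2u\le k$. The Hodge index theorem gives $h\ge1$ and $aD^2\le h^2$.

Suppose that $h=1$. On $X_2$ this is impossible, because $D^2\equiv K_X\cdot D\pmod 2$ would be odd, while $0\le 2D^2\le1$. On $X_1$ we get $D=H$ or $D=H-E_i$. Then $D\cdot(\Gamma-D)$ equals $d-1$ or $d-m_i$. It is thus at least $d-\nu>k$, against \eqref{eq:c2}.

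So $h\ge2$. Since the orthogonal complement of $F$ and $H$ is negative definite,
\[
D^\perp\cdot(\Gamma^\perp-D^\perp)=\frac{(\Gamma^\perp)^2}{4}-\Big(D^\perp-\frac{\Gamma^\perp}{2}\Big)^2\ge-\frac{\eps(\Gamma)}{4}\ge-\frac38.
\]
Using the bilinear form associated with \eqref{eq:square}, we obtain
\begin{align*}
D\cdot(\Gamma-D)&\ge\frac{h(k-2u)}{2}+\frac{u(2d-ak+au)}{4}-\frac38\\
&\ge k+\frac{u(2d-ak+au-8)}{4}-\frac38.
\end{align*}
The middle term in the last line is nonnegative. This is clear if $u=0$. If $u\ge1$, then $2d-ak+au$ is at least $6+2u\ge8$ for $a=2$, and at least $k+7>8$ for $a=1$. Hence $D\cdot(\Gamma-D)>k-1$, which contradicts \eqref{eq:c2}.
\end{proof}

\section{Proofs of the two main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C$ be a curve as in the statement, of genus $g$, and let $f\colon\widetilde C\to\PP^1$ be a morphism of degree $k$. Note that $d<2k$ implies $k\ge4$, because $d\ge k+3$. By Lemma \ref{lem:compare}, the asserted maximum is at least $\lfloor\pi_2\rfloor$ in all three cases. To prove the upper bound we may therefore assume that $g>\pi_2$, and apply Corollary \ref{cor:structure}.

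If $d\ge2k$, both alternatives of the corollary give $g\le\pi_1$, the second one by Lemma \ref{lem:compare}(ii).

If $d<2k$, alternative (a) cannot occur. Indeed, for $a=2$, Lemma \ref{lem:quadric} would give $\gon(C)\le d-k<k$. For $a\ge3$, Lemma \ref{lem:compare}(iii) would give $g\le\pi_2$. So (b) holds, which means that we are in case (iii) of the theorem and $g\le\pi_3$.

It remains to see that the bounds are attained. In case (i) this is Proposition \ref{prop:gonQ} with $g=\pi_1$, which applies since $\pi_1\ge(k-1)^2\ge2k-3$. In case (ii) we use Proposition \ref{prop:X2} with $g=\lfloor\pi_2\rfloor$. The curve on $X_2$ is then smooth, and has gonality $k$ by Proposition \ref{prop:gonX}. In case (iii) we take the image in $\PP^2$ of the curve of Lemma \ref{lem:X1}. It has degree $d$ and genus $\lfloor\pi_3\rfloor$, and it is smooth away from four points of multiplicities $m_i\le\nu$. Its gonality is $k$, again by Proposition \ref{prop:gonX}.
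\end{proof}

For the second theorem it is convenient to write
\begin{equation}\label{eq:squares}
4\pi_1(d,k)=(d-2)^2-(d-2k)^2,\qquad 4\pi_2(d,k)=d^2-2d+4-(d-k)^2.
\end{equation}
Thus $\pi_1$ increases with $k$ for $k\le d/2$, and $\pi_1(d,\lfloor d/2\rfloor)=\lfloor(d-2)^2/4\rfloor$, while $\pi_2$ increases with $k$ for $k\le d$.

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
(i) For the necessity, apply Corollary \ref{cor:structure} with $\nu=2$. Alternative (b) cannot occur, since it would give $8\ge2d-k\ge k+6\ge11$. So $g\le\pi_2$ or $g\le\pi_1$. The sufficiency follows from Propositions \ref{prop:Q} and \ref{prop:X2}. The latter is not needed for $k\le3$, since then $d\ge2k$ and $\lfloor\pi_2\rfloor\le\pi_1$.

(ii) If $g>0$, a curve in $V^k_{d,g}$ has gonality $k'$ with $2\le k'\le k$. Theorem \ref{thm:main} with $\nu=2$ gives $g\le\pi_1(d,k')$ if $2k'\le d$. If $2k'>d$, then $k'\geq 4$ and $2d-k'>8$, so it gives $g\le\pi_2(d,k')$. The necessity now follows from \eqref{eq:squares}. For the sufficiency, apply (i) to pencils of degree $k$ and, when $d<2k$, also to pencils of degree $\lfloor d/2\rfloor$.

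(iii) A curve of gonality $k$ has genus at least $2k-3$, by the existence theorem of Brill--Noether theory. The rest is contained in (ii) and Proposition \ref{prop:gonQ}.
\end{proof}

\section{Noether's theorem for singular curves and related questions}\label{sec:cons}

\subsection{When a projection computes the gonality}
Letting $k$ vary in Theorem \ref{thm:main}, we get a criterion that involves only the degree and the genus.

\begin{cor}\label{cor:noether}
Let $C$ be a singular integral plane curve of degree $d\ge5$ and genus $g$, and let $\nu$ be the largest multiplicity of a point of $C$. Assume that
\begin{equation}\label{eq:first}
g>\frac{d^2-2d-5}{4},\qquad\text{that is,}\qquad\delta<\frac{d^2-4d+9}{4}.
\end{equation}
If $3\nu>d$, assume also that
\begin{equation}\label{eq:second}
g>\frac{(d-2)(5d-13)}{18}.
\end{equation}
Then $\gon(C)=d-\nu$.
\end{cor}

\begin{proof}
Suppose that $k=\gon(C)<d-\nu$. Since $g>0$ we have $k\ge2$, and Theorem \ref{thm:main} applies. By \eqref{eq:squares}, both $\pi_1$ and $\pi_2$ are at most $(d^2-2d-5)/4$. Hence we are in case (iii) of the theorem. From $2d-k\le4\nu$ and $k+\nu\le d-1$ we deduce $3\nu>d$ and $3k\le2d-4$. As $\pi_3$ increases with $k$ in this range,
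\[
g\le\pi_3\Big(d,\frac{2d-4}{3}\Big)=\frac{(d-2)(5d-13)}{18},
\]
against \eqref{eq:second}.
\end{proof}

\begin{remark}
Neither inequality can be weakened. For every $d\ge5$, Theorem \ref{thm:nodal}(i) gives a nodal curve of genus $\lfloor(d^2-2d-5)/4\rfloor$ with a $g^1_{d-3}$. For $\nu\ge4$ and $d=3\nu-1$, Lemma \ref{lem:X1} with $k=2\nu-2$ gives a curve with four points of multiplicity $\nu$, of genus $(d-2)(5d-13)/18$ and gonality $d-\nu-1$.
\end{remark}

\subsection{Gaps}
Below the threshold \eqref{eq:first}, the gonality is still confined to two intervals.

\begin{cor}\label{cor:gaps}
Let $C$ be a singular integral plane curve of degree $d$, genus $g>0$ and largest multiplicity $\nu\le d/3$. If $k=\gon(C)<d-\nu$, then either
\[
2k\le d\quad\text{and}\quad(d-2k)^2\le(d-2)^2-4g,
\]
or
\[
2k>d\quad\text{and}\quad(d-k)^2\le d^2-2d+4-4g.
\]
\end{cor}

\begin{proof}
We saw in the previous proof that case (iii) of Theorem \ref{thm:main} requires $3\nu>d$. In cases (i) and (ii) the assertion follows from \eqref{eq:squares}.
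\end{proof}

\begin{remark}\label{rem:gaps}
Take for instance $d=20$ and $g=80$. The general curve in $V_{20,80}$ has gonality $18$ by \cite{Co}, and Theorem \ref{thm:nodal}(iii) shows that $V_{20,80}$ contains curves of gonality $9$ and $10$. By Corollary \ref{cor:gaps} it contains no curve of gonality $11$, $12$ or $13$, and none of gonality less than $9$.
\end{remark}

For $d<2k$ we have found the largest genus of a nodal curve of gonality $k$, and shown that all smaller genera occur for nodal curves with a base point free $g^1_k$. We have not proved that these curves of smaller genus can be chosen without pencils of lower degree. This leaves the following analogue of Theorem \ref{thm:nodal}(iii) open.

\begin{question}
Let $k+3\le d<2k$ and $2k-3\le g<\lfloor\pi_2(d,k)\rfloor$. Does $V_{d,g}$ contain a curve of gonality exactly $k$?
\end{question}

\end{document}
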